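\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On Fatou--Bieberbach Domains in Compact Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fatou--Bieberbach domain in a complex surface is an open subset biholomorphic to $\C^2$. We prove that a minimal compact K\"ahler surface containing such a domain is rational, apart from an explicit list of possible exceptions: over each elliptic curve, one ruled surface and a family of Hausdorff dimension zero. Kodaira proved rationality when the complement of the domain is analytic; we assume nothing about the complement. We also show that there are no Fatou--Bieberbach domains in affine bundles of non-zero degree over an elliptic curve, in the classical Hopf surface, or in almost any diagonal Hopf surface.
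\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fatou--Bieberbach domains and rational surfaces}

\begin{definition}
A \emph{Fatou--Bieberbach domain} in a complex surface $X$ is the image of an injective holomorphic map $\C^2\to X$.
\end{definition}

Every rational surface contains such a domain. Kodaira \cite{Kod} proved that a compact surface is rational if it contains a Fatou--Bieberbach domain whose complement is an analytic set. The examples of Fatou and Bieberbach show that the complement need not be analytic, and may even have interior. Is the surface still rational in that case?

Among minimal K\"ahler surfaces, the ones in question are the $\PP^1$-bundles over an elliptic curve $E=\C/\Lambda$; see Section \ref{sec:A}. All of them admit holomorphic maps from $\C^2$ of generic rank two, so any obstruction has to come from injectivity. To state our result we recall the affine bundles over $E$.

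\begin{definition}
An \emph{affine bundle} $\A\to E$ is a holomorphic fiber bundle with fiber $\C$. The linear parts of its transition maps define a line bundle $L$, and the \emph{degree} of $\A$ is the degree of $L$. Adding a point to each fiber gives a $\PP^1$-bundle, the \emph{compactification} of $\A$.
\end{definition}

A line bundle of degree zero is the quotient of $\C^2$ by the maps
\begin{equation}\label{flat}
(z,w)\mapsto(z+\lambda,\chi(\lambda)w),\qquad \lambda\in\Lambda,
\end{equation}
for a unique unitary character $\chi$ of $\Lambda$.

\begin{definition}
Let $\omega_1,\omega_2$ be a basis of $\Lambda$. The bundle (\ref{flat}) is \emph{Diophantine} if there are $c,N>0$ so that
\begin{equation}\label{dioph}
\max_{i=1,2}|\chi(\omega_i)^q-1|\geq cq^{-N}\quad\text{for all integers } q\geq1.
\end{equation}
It is \emph{Liouville} if it is neither Diophantine nor of finite order.
\end{definition}

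The Liouville bundles form a subset of $\Pic^0(E)$ of Hausdorff dimension zero. If $L$ has degree zero and is non-trivial, then $H^1(E,L)=0$, so $\A=L$. If $L$ is trivial, then $\A$ is either $E\times\C$ or \emph{Serre's bundle}, whose total space is biholomorphic to $\C^*\times\C^*$; see Chapter VI of \cite{Har}.

\begin{definition}
An affine bundle is \emph{exceptional} if it is Serre's bundle or a Liouville line bundle. A compact surface is \emph{exceptional} if it is the compactification of such a bundle.
\end{definition}

\begin{thmx}\label{thmA}
Let $X$ be a minimal compact K\"ahler surface that is not exceptional. Then $X$ contains a Fatou--Bieberbach domain if and only if $X$ is rational.
\end{thmx}

\begin{rem}
This falls short of a complete answer to the question above. We do not decide the exceptional surfaces, and we do not treat blow-ups of ruled surfaces. For an exceptional surface the proof shows that any Fatou--Bieberbach domain lies in an exceptional affine bundle. For Serre's bundle the question is thus the one asked by Rosay and Rudin \cite{RR}: can a Fatou--Bieberbach domain in $\C^2$ omit two intersecting lines?
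\end{rem}

\subsection{Affine Bundles}

We will see that a Fatou--Bieberbach domain in a $\PP^1$-bundle over $E$ must omit a section, possibly after a double covering. Theorem \ref{thmA} then follows from a result about open surfaces.

\begin{thmx}\label{thmB}
An affine bundle over an elliptic curve that is not exceptional contains no Fatou--Bieberbach domain.
\end{thmx}

It matters that $\Lambda$ has rank two, since $(\C/\Z)\times\C$ does contain Fatou--Bieberbach domains \cite{Nis}.

\subsection{Hopf Surfaces}

For $0<|\alpha|,|\beta|<1$, let $X_{\alpha,\beta}$ be the quotient of $\C^2\setminus\{0\}$ by $(x,y)\mapsto(\alpha x,\beta y)$. These compact surfaces are not K\"ahler. The classical Hopf surface is the case $\alpha=\beta$.

\begin{thmx}\label{thmC}
Suppose that $\alpha^p=\beta^q$ for some positive integers $p,q$, or else that there are $c,N>0$ so that
\[
|\alpha^{-p}\beta^q-1|\geq c(|p|+|q|)^{-N}\quad\text{for all }(p,q)\in\Z^2\setminus\{0\}.
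\]
Then $X_{\alpha,\beta}$ contains no Fatou--Bieberbach domain.
\end{thmx}

The second condition holds for almost every $(\alpha,\beta)$. Taking $\alpha=\beta=1/2$ gives the following statement: every Fatou--Bieberbach domain $\Omega\subset\C^2$ meets $2^n\Omega$ for some $n\geq1$.

\subsection{Related Work.}

The closest earlier result is Kodaira's \cite{Kod}. Besides the theorem quoted above, he showed that the plurigenera of a compact manifold containing $\C^n$ all vanish. This gives no information about ruled or Hopf surfaces, and we know of no published result that excludes a Fatou--Bieberbach domain, with arbitrary complement, from an elliptic ruled surface or a Hopf surface.

Without injectivity the situation is very different. Buzzard and Lu \cite{BL} studied which surfaces are dominated by $\C^2$. Elliptic ruled surfaces and Hopf surfaces are, and they are even Oka manifolds; see Forstneri\v{c} and L\'arusson \cite{FL}. Fatou--Bieberbach domains in $\C^2$ that omit prescribed sets were constructed by Nishimura \cite{Nis} and by Rosay and Rudin \cite{RR}.

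Condition (\ref{dioph}) is the one in Arnold's theorem on neighborhoods of elliptic curves \cite{Arn}. Our tools are classical: the Wiman--Valiron method \cite{Hay74}, Schottky's theorem \cite{Ahl}, and Ahlfors' islands theorem \cite{Hay64}. Moving large discs back to a compact set and passing to a limit is an idea familiar from the lemmas of Brody \cite{Bro} and Zalcman \cite{Zal}.

\subsection{Proof Sketch.}

Lift the domain to $\Omega\subset\C\times\PP^1$, where it is disjoint from its translates by $\Lambda$. In Section \ref{sec:graphs} we use Wiman--Valiron theory to find graphs in $\Omega$ over very large slit annuli. Their translates are omitted by $\Omega$, and by Picard's theorem they have at most two limits. This gives the omitted section, which we place at infinity.

Sections \ref{sec:sep} and \ref{sec:heights} compare the heights of different parts of one graph. Translates of the outer part act as barriers for $\Omega$, so the outer part cannot be much lower than the inner part. It cannot be much higher on both sides either, or the graph would cross one of its translates. Thus the height is almost constant.

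In Section \ref{sec:degree} this contradicts the curvature of a bundle of non-zero degree. For a Diophantine bundle the barriers are very dense, and in Section \ref{sec:dioph} this makes the estimate sharp enough to contradict the growth of an entire function. The trivial bundle has the automorphisms $(z,w)\mapsto(z+A(w),w)$, and in Section \ref{sec:trivial} we must first choose one of these well. Theorems \ref{thmA} and \ref{thmC} are deduced in Sections \ref{sec:A} and \ref{sec:C}.

\subsection{Notation.}

We write $D(z,r)$ for an open disc, $M(r,f)=\max_{|t|=r}|f(t)|$, and $W:=\C\setminus(-\infty,0]$. Sections are holomorphic unless stated otherwise, and are identified with their graphs. We let $d$ be the diameter of a period parallelogram of $\Lambda$, and put $R:=40d$.

Most objects below depend on an index $k$, which we usually suppress. Limits, $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$, and estimates are claimed for large $k$ only. Constants $c,C>0$ do not depend on $k$.

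We use Schottky's theorem in the form given in \cite{Ahl}. If $\varphi$ is holomorphic and omits $0$ and $1$ in a simply connected domain with hyperbolic distance $\rho$, then
\begin{equation}\label{schottky}
\log|\varphi(t)|\leq e^{\rho(t,t_0)}\,(7+\log^+|\varphi(t_0)|).
\end{equation}
By the theorems of Montel and Hurwitz, a sequence of such functions that tends to $0$ along a sequence of points in a compact set tends to $0$ locally uniformly.

\section{Large Graphs and Omitted Sections}\label{sec:graphs}

Let $\Gamma$ be a group of automorphisms of $\C\times\PP^1$. Assume that each of them covers a translation of $\C$, and that not all of these translations are trivial. Let $\Omega\subset\C\times\PP^1$ be a Fatou--Bieberbach domain whose translates $\gamma\Omega$, $\gamma\in\Gamma$, are pairwise disjoint.

\begin{definition}
A sequence of sections $g_k:D(0,R_k)\to\PP^1$ is \emph{escaping} if $R_k\to\infty$ and $g_k$ lies in $\gamma_k\Omega$, where the $\gamma_k\in\Gamma$ are distinct. We denote by $\Sec$ the set of locally uniform limits of escaping sequences.
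\end{definition}

\begin{lem}\label{limits}
Every escaping sequence has a convergent subsequence. The set $\Sec$ is $\Gamma$-invariant, and its elements are disjoint from each other and from $\Omega$. No three pairwise disjoint sections over $\C$ are disjoint from $\Omega$; in particular, $\Sec$ has at most two elements.
\end{lem}

\begin{proof}
By Picard's theorem the projection of $\Omega$ to $\C$ omits at most one point. Hence for each $z_0\in\C$ some translate $\gamma\Omega$ contains a product of discs $D\times D'$ with $z_0\in D$. For large $k$ we have $\gamma_k\neq\gamma$, so $g_k$ omits $D'$ on $D$. Montel's theorem gives the first claim.

Invariance of $\Sec$ is clear, and its elements miss $\Omega$ because $\Omega$ is open. Given two convergent escaping sequences, we may pass to subsequences whose $k$th terms lie in different translates of $\Omega$. By Hurwitz's theorem their limits are equal or disjoint.

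Finally, suppose $s_1,s_2,s_3$ are disjoint sections that miss $\Omega$. The cross-ratio of $w,s_1(z),s_2(z),s_3(z)$ is holomorphic on $\Omega\cong\C^2$ and omits $0$ and $1$. It is therefore constant, which is impossible on an open set.
\end{proof}

Escaping sequences are supplied by the following lemma.

\begin{lem}\label{WV}
Let $f$ be a transcendental entire function. There are $r=r_k\to\infty$ and $\nu=\nu_k\to\infty$ so that, with $Z:=M(r,f)$, the following hold.
\begin{enumerate}
\item $\nu\leq(\log Z)^2$ and $r\leq Z$.
\item $M(re^{\sigma/\nu},f)/Z\to e^\sigma$ for each real $\sigma$.
\item There are holomorphic functions $t_k$, on domains exhausting $W$, so that $f(t_k(\zeta))=Z\zeta$ and $\nu\log(|t_k(\zeta)|/r)\to\log|\zeta|$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu(r)$ be the central index of $f$, and choose $a_r$ with $|a_r|=r$ and $|f(a_r)|=M(r,f)$. The Wiman--Valiron theorem \cite{Hay74} says that as $r\to\infty$ outside a set of finite logarithmic measure, we have $\nu\leq(\log Z)^2$, statement (2), and
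\[
f(a_re^{s/\nu})/f(a_r)\to e^s\quad\text{locally uniformly in } s\in\C.
\]
Also $r\leq Z$ because $f$ is transcendental. Choose a sequence of such radii along which $f(a_r)/Z\to e^{i\theta}$. Then $f(a_re^{(s-i\theta)/\nu})/Z\to e^s$. Inverting these functions on compact subsets of the strip $|\im s|<\pi$ gives (3).
\end{proof}

\begin{prop}\label{twosections}
The complement of the zero section in a line bundle of degree zero over $E$ contains no Fatou--Bieberbach domain.
\end{prop}

\begin{proof}
Put $w=e^\eta$ in (\ref{flat}). The surface is the quotient of $\C^2$ by the group $\Gamma$ of translations
\[
(\eta,z)\mapsto(\eta+i\theta,z+\lambda),\qquad\lambda\in\Lambda,\quad e^{i\theta}=\chi(\lambda).
\]
Lift a Fatou--Bieberbach domain to $\Omega\subset\C^2$, and regard $\eta$ as the base variable and $z\in\PP^1$ as the fiber variable.

Choose an entire curve in $\Omega$ along which $\eta$ is transcendental. By Lemma \ref{WV}, $\Omega$ contains sections $z=a_k(\eta)$ over the discs $D(iZ,Z/2)$. Choose $\lambda_k$ within distance $d$ of $-a_k(iZ)$, and then a corresponding $\theta_k$ within distance $2\pi$ of $-Z$. After passing to a subsequence, the translated sections form an escaping sequence. They all meet a fixed compact subset of $\C^2$, so by Lemma \ref{limits} and Hurwitz's theorem $\Sec$ contains an entire function $a$. Then $\Sec$ contains $a(\eta-i\theta)+\lambda$ for every $\lambda\in\Lambda$, with a suitable $\theta\in[0,2\pi)$. These are infinitely many sections, contrary to Lemma \ref{limits}.
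\end{proof}

\begin{notation}\label{setup}
Let $X\to E$ be a $\PP^1$-bundle containing a Fatou--Bieberbach domain. Its pullback to $\C$ is $\C\times\PP^1$, with deck transformations $\tau_\lambda$ covering $z\mapsto z+\lambda$. Lift the embedding to $\Phi:\C^2\to\C\times\PP^1$ and set $\Omega:=\Phi(\C^2)$. The domains $\tau_\lambda\Omega$ are pairwise disjoint.

Choose $v\in\C^2$ so that the first coordinate of $\Phi$ is non-constant on $\C v$, and write
\[
\Phi(e^tv)=(f(t),F(t)).
\]
Then $f$ is a transcendental entire function. Replacing $\Omega$ by a translate, we may assume that $f$ takes every value in $\overline{D(0,R)}$. Since $f$ is open, it takes all these values on some fixed compact set. Apply Lemma \ref{WV} to $f$ and define $g=g_k$ by
\[
g(Z\zeta):=F(t_k(\zeta)).
\]
This section lies in $\Omega$. For each compact $K\subset W$, it is defined over $ZK$ when $k$ is large. For any section $G$ and $\lambda\in\Lambda$ we define $G_\lambda$ by
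\[
(z,G_\lambda(z)):=\tau_{-\lambda}(z+\lambda,G(z+\lambda)).
\]
Thus the sections $g_\lambda$ are pairwise disjoint, and $g_\lambda$ misses $\Omega$ for $\lambda\neq0$.
\end{notation}

If $\lambda_k\in\Lambda\cap ZK$, then a subsequence of $(g_{\lambda_k})$ is escaping. Hence $\Sec\neq\emptyset$, and the images in $X$ of the graphs of $g$ over $ZK$ accumulate only on the images of the sections in $\Sec$.

Now suppose that the Fatou--Bieberbach domain lies in an affine bundle $\A$, and let $X=\A\cup S$ be the compactification. By Hurwitz's theorem each element of $\Sec$ is equal to, or disjoint from, the lift of $S$. So by Lemma \ref{limits} there is at most one element other than this lift. If there is one, it is invariant and descends to a section $S'$. Then $\A$ is a line bundle whose zero section $S'$ is omitted.

In degree zero this is ruled out by Proposition \ref{twosections}. In non-zero degree, $X\setminus S'$ is a line bundle of the opposite degree. As $W$ is connected, the graphs approach just one of $S$ and $S'$ along a subsequence, and we may interchange the two. Thus \emph{in proving Theorem \ref{thmB} we may assume that the graphs of $g$ over $ZK$ tend uniformly to $S$, for every compact $K\subset W$.} We do so through the end of Section \ref{sec:trivial}.

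\begin{notation}
Choose the coordinate $w$ so that $S$ is $\{w=\infty\}$. Then
\[
\tau_\lambda(z,w)=(z+\lambda,\ j_\lambda(z)w+\beta_\lambda(z)),
\]
where the $j_\lambda$ are the multipliers of $L$. Give $L$ a metric of constant curvature. We may arrange that the vector $w$ over $z$ has norm $|w|e^{-\kappa|z|^2}$, where $\kappa=0$ exactly when $\deg L=0$. Fix a smooth section $s_0$ of $\A$, and define the \emph{height}
\[
u(z,w):=\log^+\big(|w-s_0(z)|\,e^{-\kappa|z|^2}\big).
\]
This function is $\Lambda$-invariant. When $\A$ is a line bundle of degree zero, we use the coordinates (\ref{flat}) and $s_0=0$. Finally, set
\[
U(z):=u(z,g(z)),\qquad b(\sigma):=\max\{u(f(t),F(t)):|t|\leq re^{\sigma/\nu}\}.
\]
\end{notation}

By our assumption and Lemma \ref{WV}(3), uniformly for $\zeta$ in compact subsets of $W$,
\begin{equation}\label{basic}
U(Z\zeta)\to\infty,\qquad\text{and}\qquad U(Z\zeta)\leq b(\sigma)\ \text{ if }|\zeta|\leq e^{\sigma-1}.
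\end{equation}
In particular, $g_\lambda\to\infty$ uniformly on bounded sets, and uniformly in $\lambda\in\Lambda\cap ZK$.

\section{Separating a Graph From Its Translates}\label{sec:sep}

To use two translates of $g$ in Schottky's theorem, we need to know that they are not too close. For a section $h$ of the pullback of $L$, set $h_\mu(z):=h(z+\mu)/j_\mu(z)$. The difference of two sections $G,G'$ of the affine bundle is such a section, and $(G-G')_\mu=G_\mu-G'_\mu$. For a zero-free section of either kind over $D(0,3R)$, put
\[
\varepsilon(h):=\max\{|h_\mu(z)/h(z)-1|:\ |z|\leq R,\ \mu\in\Lambda,\ |\mu|\leq R\}.
\]

\begin{lem}\label{separation}
There are $\varepsilon_0,C>0$ so that the following holds for every zero-free section $h$ of $L$ over $D(0,3R)$. If $\varepsilon(h)\leq\varepsilon_0$, then $L$ is trivial, and in a trivialization with $j_\mu=1$ we have $|h'/h|\leq C\varepsilon(h)$ on $D(0,R/4)$.
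\end{lem}

\begin{proof}
Write $\varepsilon=\varepsilon(h)$. Fix a smooth $\psi\geq0$ supported in $D(0,R/4)$ with $\sum_\mu\psi(z+\mu)=1$. For each $z\in\C$, the values $h_\mu(z)$ with $|z+\mu|<R/4$ have mutual ratios within $\varepsilon$ of $1$. So their weighted geometric mean
\[
H(z):=h_{\mu_0}(z)\exp\sum_\mu\psi(z+\mu)\log\frac{h_\mu(z)}{h_{\mu_0}(z)}
\]
does not depend on the choice of $\mu_0$ with $|z+\mu_0|<R/4$. It defines a smooth zero-free section of $L$ over $E$. By the Cauchy estimates, the form $\vartheta:=\dbar H/H$ is $O(\varepsilon)$ in the $C^1$ norm. Thus $L$ has degree zero, and its class in $\Pic^0(E)$, which is represented by $\vartheta$, is within $O(\varepsilon)$ of the origin. As $L$ is fixed, it must be trivial if $\varepsilon_0$ is small.

Now $H$ is a function $E\to\C^*$, and $dH/H$ has periods in $2\pi i\Z$. Its harmonic part is purely imaginary and has $(0,1)$-part $O(\varepsilon)$. So the periods are $O(\varepsilon)$, and they vanish if $\varepsilon_0$ is small. Hence $H=e^v$ with $\dbar v=\vartheta$, and the elliptic estimate on $E$ gives $|dv|=O(\varepsilon)$. Taking $\mu_0=0$ shows that $\log(H/h)$ has gradient $O(\varepsilon)$ on $D(0,R/4)$, which completes the proof.
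\end{proof}

\begin{definition}
A sequence $\Theta=\Theta_k\geq1$ is a \emph{separation bound} if for each compact $K\subset W$ there is a $C$ so that
\[
\varepsilon(g_\lambda)\geq e^{-C\Theta}\quad\text{for all }\lambda\in\Lambda\cap ZK.
\]
\end{definition}

If $L$ is non-trivial, then $\Theta=1$ is a separation bound. Indeed, regard the function $G=g_\lambda$ as a section $h$ of $L$. Then $G_\mu=h_\mu+O(1)$ and $G\to\infty$ on bounded sets, so $\varepsilon(G)=\varepsilon(h)+o(1)\geq\varepsilon_0/2$. A separation bound for $E\times\C$ will be found in Section \ref{sec:trivial}.

\section{Comparing Heights}\label{sec:heights}

In this section $\Theta$ is a separation bound.

\begin{lem}\label{barrier}
Fix $\sigma\in\mathbb{R}$ and a compact set $K\subset\{\zeta:\re\zeta>0,\ |\zeta|\geq e^{\sigma+3}\}$. For each $\zeta\in K$ there is a point $z$ with $|z-Z\zeta|\leq2R$ and
\[
U(z)\geq b(\sigma)-C\nu\Theta.
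\]
\end{lem}

\begin{proof}
Let the maximum $b(\sigma)$ be attained at $t^*$, and set $z^*:=f(t^*)$. By Lemma \ref{WV}(2), $|z^*|\leq2Ze^\sigma$, and $|f|\leq3Ze^\sigma$ on the disc
\[
\Delta:=D(0,re^{(\sigma+1)/\nu}).
\]
Choose $\lambda\in\Lambda$ with $|z^*+\lambda-Z\zeta|\leq d$. If $|z|\leq4Ze^\sigma$, then $(z+\lambda)/Z$ lies in $D(\zeta,|\zeta|/2)$, and hence in a fixed compact subset of $W$. So $G:=g_\lambda$ is defined for these $z$, and $|\lambda|\geq cZ$.

There are $z_0$ and $\mu\neq0$, both of modulus at most $R$, so that
\[
|G_\mu(z_0)-G(z_0)|\geq e^{-C\Theta}|G(z_0)|.
\]
The sections $G$ and $G_\mu$ are disjoint from each other and from $\Omega$. Therefore
\[
\varphi(t):=\frac{F(t)-G(f(t))}{G_\mu(f(t))-G(f(t))}
\]
is holomorphic and omits $0$ and $1$ on $\Delta$. Choose $t_0$ in a fixed compact set with $f(t_0)=z_0$. Since $F(t_0)$ is bounded and $G(z_0)\to\infty$, we have $|\varphi(t_0)|\leq2e^{C\Theta}$. The hyperbolic distance from $t_0$ to $t^*$ in $\Delta$ is at most $\log(C\nu)$, so (\ref{schottky}) gives
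\[
|F(t^*)-G(z^*)|\leq e^{C\nu\Theta}\,|G_\mu(z^*)-G(z^*)|.
\]
By the triangle inequality in the fiber over $z^*$,
\[
b(\sigma)\leq\max\{U(z^*+\lambda),\,U(z^*+\lambda+\mu)\}+C\nu\Theta.\qedhere
\]
\end{proof}

\begin{prop}\label{slow}
Suppose that $L$ is non-trivial or that $\A=E\times\C$. Then for each fixed $\sigma>0$,
\[
b(\sigma)-b(-\sigma)=O(\nu\Theta).
\]
\end{prop}

\begin{proof}
Set $x:=e^{-\sigma-2}$ and $y:=e^{\sigma+3}$, and let
\[
V:=\{\zeta:\ x/2<\re\zeta<2x,\ -y-1<\im\zeta<1\}.
\]
Choose $\lambda\in\Lambda$ with $\lambda=iyZ+O(1)$. The sections $g$ and $g_\lambda$, and their translates by bounded vectors, are defined over $ZV$. Applying Lemma \ref{barrier} at $\zeta=x\pm iy$, we find points
\[
z'=xZ+O(1),\qquad z''=(x-iy)Z+O(1)
\]
so that
\begin{equation}\label{high}
U(z'+\lambda),\ U(z'')\ \geq\ b(\sigma)-C\nu\Theta.
\end{equation}
On the other hand, (\ref{basic}) shows that for $\mu\in\Lambda$ with $|\mu|\leq R$,
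\begin{equation}\label{low}
U(z'+\mu),\ U(z''+\lambda+\mu)\ \leq\ b(-\sigma).
\end{equation}
If the proposition fails, then along a subsequence the right side of (\ref{high}) exceeds that of (\ref{low}) by an amount tending to infinity. We regard the quotients below as functions of $\zeta=z/Z\in V$.

If $\A=E\times\C$, then $g_\lambda/g$ is holomorphic and omits $0$ and $1$. It tends to $0$ at $z''$ and to $\infty$ at $z'$, which is impossible.

If $L$ is non-trivial, fix $\mu\in\Lambda$ with $0<|\mu|\leq R$ and consider
\[
\frac{g_\mu-g}{g_\lambda-g}\qquad\text{and}\qquad\frac{g_{\lambda+\mu}-g_\lambda}{g-g_\lambda}.
\]
Both functions are holomorphic and omit $0$ and $1$, since distinct translates of $g$ are disjoint. The first tends to $0$ at $z'$ and the second tends to $0$ at $z''$. So both tend to $0$ locally uniformly in $V$. The section $h:=g_\lambda-g$ of $L$ is zero-free, and
\[
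\frac{h_\mu}{h}-1=\frac{(g_{\lambda+\mu}-g_\lambda)-(g_\mu-g)}{g_\lambda-g}\to0.
\]
Translating $h$ from a lattice point near $z'$ to the origin, we contradict Lemma \ref{separation}.
\end{proof}

\section{Proof of Theorem \ref{thmB}: bundles of non-zero degree}\label{sec:degree}

Suppose $\kappa\neq0$, so that we may take $\Theta=1$. By (\ref{basic}), the function $v:=b(4)-U$ is non-negative on $D(Z,Z/2)$. We apply Lemma \ref{barrier} with $\sigma=-4$ and Proposition \ref{slow} with $\sigma=4$. They show that within distance $2R$ of any point of this disc there is a point where $v\leq C\nu$.

For $\lambda\in\Lambda\cap D(Z,Z/2)$ and bounded $z$, we have $g_\lambda(z)\to\infty$, and hence
\begin{equation}\label{local}
U(z+\lambda)=\log|g_\lambda(z)|-\kappa|z|^2+o(1),
\end{equation}
uniformly in $\lambda$. So on each disc of a fixed radius, $v$ differs from a harmonic function by $O(1)$. Harnack's inequality gives
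\[
0\leq v\leq C\nu\quad\text{on }D(Z,Z/3).
\]

Let $\tilde v$ be the convolution of $v$ with a fixed smooth probability density supported in the unit disc. By (\ref{local}), the Laplacian of $\tilde v$ is $4\kappa+o(1)$, uniformly on $D(Z,Z/4)$. So the mean of $\tilde v$ over the boundary of this disc is
\[
\tilde v(Z)+(\kappa+o(1))Z^2/16.
\]
It follows that $Z^2=O(\nu)$, contrary to Lemma \ref{WV}(1). \qed

\section{Proof of Theorem \ref{thmB}: Diophantine bundles}\label{sec:dioph}

We will repeat the argument of Section \ref{sec:heights} with many translates in place of two. The following lemma replaces (\ref{schottky}).

\begin{lem}\label{cage}
There is an absolute constant $C_1>1$ with the following property. Let $\varphi$ and $e_j$, $j\in J$, be holomorphic in a simply connected hyperbolic domain, with $\varphi\neq e_j$ at every point. Suppose $|e_j-c_j|\leq\delta$, where the constants $c_j$ lie on the unit circle and every point of the circle is within $\delta$ of one of them. If $|\varphi(a)|=1$, and $n$ is an integer with $C_1^n\delta\leq1/10$, then
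\[
\big||\varphi(t)|-1\big|\leq C_1^n\delta\quad\text{whenever }\rho(a,t)\leq n.
\]
\end{lem}

\begin{proof}
Set $m(t):=\delta+||\varphi(t)|-1|$, and suppose that $m:=m(t_1)\leq1/10$. Choose $i,j$ with $|\varphi(t_1)-c_i|\leq m$ and $4m\leq|c_i-c_j|\leq6m$. Then $2m\leq|e_j-e_i|\leq8m$ everywhere. The function $(\varphi-e_i)/(e_j-e_i)$ omits $0$ and $1$, and has modulus at most $1$ at $t_1$. By (\ref{schottky}) it is bounded by an absolute constant where $\rho(t,t_1)\leq1$. Thus $m(t)\leq C_1m(t_1)$ there. Since $m(a)=\delta$, the lemma follows by induction along a geodesic.
\end{proof}

Now let $\A=L$ be Diophantine. Again $\Theta=1$, and $U=\log|g|$ is harmonic. Given a compact $K\subset W$, take $\sigma$ large. Then $b(\sigma)-U(Z\zeta)$ is a non-negative harmonic function on a fixed connected neighborhood of $K\cup\{1\}$. By Lemma \ref{barrier} and Proposition \ref{slow}, it is $O(\nu)$ at a point tending to $1$. Harnack's inequality gives $|g'/g|\leq C\nu/Z$ on $ZK$. As $K$ is arbitrary,
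\begin{equation}\label{rotations}
g_\mu/g=\chi(\mu)^{-1}+O(\nu Z^{-1/2})\quad\text{on }ZK,\text{ for }|\mu|\leq Z^{1/2}.
\end{equation}

By (\ref{dioph}), the average of $\chi(n_1\omega_1+n_2\omega_2)^q$ over $0\leq n_1,n_2<P$ is $O(q^N/P)$. The Erd\H{o}s--Tur\'an inequality then bounds the discrepancy of these points on the circle by $O(1/Q+Q^N/P)$, for every positive integer $Q$. Take $P$ comparable to $Z^{1/2}$ and $Q$ comparable to $P^{1/(N+1)}$. We conclude that for some $c>0$ the functions in (\ref{rotations}) satisfy the assumptions made on the $e_j$ in Lemma \ref{cage}, with
\[
\delta:=Z^{-c}.
\]
Note that $\delta\nu^C\to0$ for every fixed $C$.

First we improve Lemma \ref{barrier}. In the notation of its proof, apply Lemma \ref{cage} on $\Delta$ to
\[
\varphi=F/(G\circ f),\qquad e_\mu=(G_\mu/G)\circ f,\quad|\mu|\leq Z^{1/2}.
\]
Here $\varphi\neq e_\mu$ because $G_\mu$ misses $\Omega$, and $\varphi(0)\to0$. If $|\varphi(t^*)|>1$, then $|\varphi|=1$ at some point of the segment $[0,t^*]$, which has hyperbolic length at most $\log(C\nu)$. In either case $\log|\varphi(t^*)|\leq\delta\nu^C$, that is,
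\[
U(z^*+\lambda)\geq b(\sigma)-\delta\nu^C.
\]

Next we use this in the proof of Proposition \ref{slow}, with $\sigma=1$. In the notation of that proof, we obtain
\[
\log|g_\lambda/g|(z')\geq H,\qquad\log|g_\lambda/g|(z'')\leq-H,
\]
where $H:=b(1)-b(-1)-\delta\nu^C$. If $H>0$, then $|g_\lambda/g|=1$ somewhere on the segment $[z',z'']$, which has bounded hyperbolic length in $ZV$. Lemma \ref{cage}, applied to $\varphi=g_\lambda/g$ and $e_\mu=g_\mu/g$, gives $H=O(\delta)$. Therefore
\[
b(1)-b(-1)=O(\delta\nu^C)=o(1/\nu).
\]

However, $F$ is a non-constant entire function by (\ref{basic}). So the convex function $s\mapsto\log M(e^s,F)$ eventually has slope at least $1/2$, and $b(1)-b(-1)\geq1/\nu$. This is a contradiction. \qed

\section{Proof of Theorem \ref{thmB}: bundles of finite order}\label{sec:trivial}

Replacing $\Lambda$ by the kernel of $\chi$, we may assume that $\A=E\times\C$. Thus $\Omega\subset\C^2$ is disjoint from $\Omega+(\lambda,0)$ for $\lambda\in\Lambda\setminus\{0\}$. We begin by changing coordinates.

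Let $\{c_j\}$ be a maximal subset of $\{|w|\geq10\}$ that is $1/100$-separated in the metric $|dw|/|w|$. Set
\[
D_j:=D(c_j,|c_j|/2),\qquad D_j':=D(c_j,|c_j|/4).
\]

\begin{lem}\label{gauge}
After applying an automorphism $(z,w)\mapsto(z-A(w),w)$ with $A$ entire, we may assume the following. For all but finitely many $j$, the domain $\Omega$ contains a graph $z=a_j(w)$ over $D_j$, and
\[
|w\,a_j'(w)|\leq C\log|w|\quad\text{on }D_j',
\]
with $C$ independent of $j$.
\end{lem}

\begin{proof}
Choose an entire curve in $\Omega$ along which $w$ is transcendental. Ahlfors' islands theorem says that a transcendental entire function has an inverse branch on at least one of any three discs with disjoint closures; see Chapter 5 of \cite{Hay64}. Any infinite subfamily of $\{D_j\}$ contains three such discs. So for all but finitely many $j$ there is a graph $z=a_j(w)$ in $\Omega$ over $D_j$.

On $D_i\cap D_j$ the difference $a_i-a_j$ omits $\Lambda\setminus\{0\}$, so its image contains no disc of radius $5d$. If $w\in D_i'\cap D_j'$, then $D(w,|w|/5)\subset D_i\cap D_j$, and Bloch's theorem gives
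\begin{equation}\label{overlap}
|w(a_i'(w)-a_j'(w))|\leq C.
\end{equation}
Choose smooth $\psi_j\geq0$ supported in $D_j'$, with $|\nabla\psi_j|\leq C/|w|$ and with $\sum\psi_j=1$ for large $|w|$. Set $\eta:=\sum\psi_jwa_j'$. By (\ref{overlap}), for large $|w|$ we have $\eta-wa_j'=O(1)$ on $D_j'$, and $\eta_{\overline w}=O(1/|w|)$. Also $\eta$ vanishes near $0$. The area integral
\[
v(w):=\frac1\pi\iint\Big(\frac1{w-\xi}+\frac1\xi\Big)\,\eta_{\overline\xi}(\xi)\,dm(\xi)
\]
therefore converges, solves $\dbar v=\dbar\eta$, and is $O(\log|w|)$ as $w\to\infty$. Write the entire function $\eta-v$ as a constant plus $wA'(w)$. Then $w(a_j'-A')=O(\log|w|)$ on $D_j'$, as required.
\end{proof}

We now carry out the constructions of Section \ref{sec:graphs} for this new domain $\Omega$. Set $B:=b(-1)$. The function $U=\log|g|$ is positive and harmonic, and $U(e^{-2}Z)\leq B$ by (\ref{basic}). So $B\to\infty$, and for each compact $K\subset W$ Harnack's inequality gives
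\begin{equation}\label{harnack}
U\leq CB\quad\text{and}\quad|g'/g|\leq CB/Z\qquad\text{on }ZK.
\end{equation}

\begin{lem}\label{steep}
For each compact $K\subset W$ there is a $c>0$ so that
\[
\sup_{D(\lambda,R/4)}|g'/g|\geq c/B\quad\text{for all }\lambda\in\Lambda\cap ZK.
\]
\end{lem}

\begin{proof}
Let $G=g_\lambda$, and suppose that $|G'/G|<c/B$ on $D(0,R/4)$, with $c$ small. Then $G$ maps this disc into a single $D_j'$, and $a_j$ is defined because $G\to\infty$. By Lemma \ref{gauge} and (\ref{harnack}), the function $\Psi(z):=z-a_j(G(z))$ satisfies $|\Psi'-1|\leq Cc\leq1/2$. So its image contains a disc of radius $R/8=5d$, and hence a lattice point $\mu\neq-\lambda$. If $\Psi(z)=\mu$, then $(z+\lambda,G(z))$ lies on the graph of $g$, and $(z-\mu,G(z))$ lies on the graph of $a_j$. These two points of $\Omega$ differ by $(\lambda+\mu,0)$, a contradiction.
\end{proof}

By Lemmas \ref{separation} and \ref{steep}, $\Theta=\log B$ is a separation bound. Proposition \ref{slow} gives
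\[
b(1)-b(-1)\leq C\nu\log B.
\]
On the other hand, the convex function $s\mapsto\log^+M(e^s,F)$ takes the value $B$ at $s=\log r-1/\nu$, and a fixed value at $s=0$. Its slope beyond the first of these points is thus at least $B/(2\log r)$. Hence
\[
b(1)-b(-1)\geq B/(\nu\log r).
\]
By Lemma \ref{WV}(1) we get $B/\log B\leq C(\log Z)^5$, and so $B\leq(\log Z)^6$. But (\ref{harnack}) and Lemma \ref{steep} together give $Z\leq CB^2$, a contradiction.

A non-exceptional affine bundle has non-zero degree, or is a Diophantine line bundle, or is a line bundle of finite order. So the proof of Theorem \ref{thmB} is complete. \qed

\section{Proof of Theorem \ref{thmA}: minimal K\"ahler surfaces}\label{sec:A}

The projective plane and the Hirzebruch surfaces contain $\C^2$ as a Zariski open set. Conversely, let $X$ be a minimal compact K\"ahler surface, and let $\Phi:\C^2\to X$ be holomorphic and injective.

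The plurigenera of $X$ vanish, as shown by Kodaira \cite{Kod}. Indeed, a section of $K_X^m$ pulls back to $h\,(dz_1\wedge dz_2)^m$ with $h$ entire. By injectivity $|h|^{2/m}$ is integrable on $\C^2$, so $h=0$ by the sub-mean value inequality. By the Enriques--Kodaira classification \cite{BHPV}, $X$ is rational or is a $\PP^1$-bundle over a curve of positive genus. The genus cannot exceed one, since the projection of $\Phi$ is non-constant.

So suppose that $X$ is a $\PP^1$-bundle over $E$, and use Notation \ref{setup}. We saw that $\Sec$ has one or two elements. If it has two, then both are invariant under a subgroup $\Lambda'\subset\Lambda$ of index at most two. The domain $\Omega$ then embeds in the complement of the zero section in a line bundle over $\C/\Lambda'$. This contradicts Proposition \ref{twosections} if the degree is zero, and Theorem \ref{thmB} otherwise.

Thus $\Sec$ has one element, which descends to a section $S$ of $X$. The affine bundle $X\setminus S$ contains the Fatou--Bieberbach domain. By Theorem \ref{thmB} this bundle is exceptional, and hence so is $X$. \qed

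\section{Proof of Theorem \ref{thmC}: Hopf surfaces}\label{sec:C}

Suppose $\Omega$ is a Fatou--Bieberbach domain in $X=X_{\alpha,\beta}$. Let $C_1$ and $C_2$ be the elliptic curves $\{x=0\}$ and $\{y=0\}$. The surface $L:=X\setminus C_1$ is a line bundle of degree zero over $E=\C^*/\alpha^{\Z}$, with zero section $C_2$. Under the isomorphism $\Pic^0(E)\cong\C^*/\alpha^{\Z}$, the class of $L^q$ is that of $\beta^q$. So our hypothesis says that $L$ has finite order or is Diophantine. The same holds for $X\setminus C_2$. By Theorem \ref{thmB},
\begin{equation}\label{both}
\Omega\text{ meets both }C_1\text{ and }C_2.
\end{equation}

Next we find a curve that $\Omega$ omits. Restrict the embedding $\C^2\to\Omega$ to a complex line. The resulting entire curve has infinite area in a Hermitian metric on $X$. Otherwise it would extend to a holomorphic map $\PP^1\to X$, which would lift to $\C^2$ and be constant. By Ahlfors' length--area lemma, the normalized currents of integration over a suitable sequence of discs converge to a non-zero closed positive $(1,1)$-current $T$ on $X$. Compact subsets of $\Omega$ have compact preimages in the line, so $T=0$ on $\Omega$.

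On a compact surface with $b_1=1$ and $b_2=0$, the closed real $(1,1)$-currents modulo $dd^c$-exact ones form a one-dimensional space; see \cite{Lam}. The class of $[C_1]$ in this space is non-zero by the maximum principle. Hence $T=c[C_1]+dd^c\psi$, and $\psi$ is plurisubharmonic on $L$.

In the coordinates (\ref{flat}), each leaf $\{w=w_0\}$ is a relatively compact image of $\C$ in $L$. By Liouville's theorem $\psi$ is constant, possibly $-\infty$, on each leaf. So the part of the support of $T$ in $L$ is a union of leaves. It is not empty, since otherwise $T$ would be a positive multiple of $[C_1]$, contrary to (\ref{both}). Thus $\Omega$ omits the closure of a leaf $\{w=w_0\}$, and $w_0\neq0$ by (\ref{both}).

If $L$ has infinite order, this closure is $\{|w|=|w_0|\}$. It separates $C_1$ from $C_2$, which contradicts (\ref{both}).

It remains to consider the case $\alpha^p=\beta^q$. The function $y^q/x^p$ is then holomorphic on $L$, and so is constant on leaves. Write $p/q=m/n$ in lowest terms, and lift the embedding to $(x,y):\C^2\to\C^2\setminus\{0\}$. The lift omits a curve $y^n=ax^m$ with $a\neq0$, so
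\[
y^n-ax^m=e^h
\]
for an entire function $h$. If $m,n\geq2$, then $(xe^{-h/m},ye^{-h/n})$ maps $\C^2$ into a smooth affine curve of genus $(m-1)(n-1)/2\geq1$. Such a curve is hyperbolic, so this map is constant. The image of $(x,y)$ then lies in a curve, which is absurd.

Hence, by symmetry, we may assume that $n=1$. Replace $(\alpha,\beta)$ by $(\alpha^q,\beta^q)$. This replaces $X$ by a finite covering, to which $\Omega$ lifts, and now $\beta=\alpha^m$. The map $(x,y)\mapsto(x,y-ax^m)$ induces an automorphism of this surface. It carries the lifted domain to a Fatou--Bieberbach domain that omits $C_2$. This contradicts (\ref{both}) for the new surface, and proves Theorem \ref{thmC}. \qed

\end{document}
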